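\documentclass[11pt]{article}
\title{Lower bounds for centerflats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\maketitle

\begin{abstract}
By projection and Rado's centerpoint theorem, every $n$-point set
$S\subset\R^d$ has a $k$-flat at depth $n/(d-k+1)$: each closed
halfspace containing the flat contains at least that many points of $S$.
Bukh, Matou\v{s}ek, and Nivasch conjectured that, for fixed $k$ and
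large $d$, this can be improved by a factor of about $k+1$. The best
published improvement, due to Magazinov and P\'or, is a factor of
$1+O(1/d^2)$.

We obtain a factor that does not depend on $d$ and tends to infinity
with $k$. Specifically, for $k\le d/2$ there is always a $k$-flat at
depth $\Omega(n\log k/d)$. More strongly, there are $k+1$ points such
that every halfspace containing all of them contains that many points of
$S$.

It follows that the centerpoint bound has the right order of magnitude
exactly when the dimension or the codimension of the flat is bounded.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in $\R^d$. The \emph{depth} of a flat $f$
in $S$ is the least number of points of $S$ in a closed halfspace that
contains $f$. By Rado's centerpoint theorem~\cite{rado}, some point has
depth at least $n/(d+1)$. Equal small clouds at the vertices of a
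simplex show that this fraction cannot be raised.

How much deeper can a $k$-flat be than a point? Projecting $S$ to
$\R^{d-k}$ and taking the preimage of a centerpoint gives a $k$-flat at
depth $n/(d-k+1)$; see also~\cite{ABMR}. This is known as the \emph{Rado
bound}. The \emph{centerflat conjecture} of Bukh, Matou\v{s}ek, and
Nivasch~\cite{BMN} predicts a $k$-flat at depth $(k+1)n/(k+d+1)-O(1)$.
For fixed $k$ and large $d$, that would beat the Rado bound by a factor
of about $k+1$.

The conjectured depth was obtained in~\cite{BMN} for $k=d-2$, and Bukh
and Nivasch~\cite{BN} showed that for $k=1$ it cannot be exceeded. When
the codimension $d-k$ is fixed and $d\to\infty$, a theorem of
Klartag~\cite{klartag} yields flats at depth $(1/2-o(1))n$. For fixed
$k$ much less is known. Magazinov and P\'or~\cite{MP} showed by a
topological argument that, for $1\le k\le d-2$, the leading constant is
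at least
\[
\frac1{d-k+1}+\frac1{3(d-k+1)^3},
\]
and Blagojevi\'c, Karasev, and Magazinov~\cite{BKM} extended this to
several measures. These results leave open the possibility that, for
every fixed $k$, a $k$-flat is asymptotically no deeper than a point.

In this paper we rule out that possibility. All logarithms are binary.

\begin{theorem}\label{thm_flats}
There is an absolute constant $c>0$ with the following property. Let
$0\le k<d$, and let $m=\min\{k,d-k\}$. Then every $n$-point set
$S\subset\R^d$ has a $k$-flat at depth at least
\[
c\,\log(m+2)\cdot\frac{n}{d-k+1}.
\]
\end{theorem}

Let $\delta_{d,k}$ be the largest number such that every finite
$S\subset\R^d$ has a $k$-flat at depth at least $\delta_{d,k}|S|$.
Together with the simplex example, Theorem~\ref{thm_flats} determines
when the Rado bound has the right order of magnitude.

\begin{corollary}\label{cor_order}
With $m=\min\{k,d-k\}$ we have
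$c\log(m+2)\le(d-k+1)\,\delta_{d,k}\le m+1$. Thus, along any sequence of
pairs $(d,k)$, the Rado bound is optimal up to a constant factor if and
only if $m$ stays bounded.
\end{corollary}

We derive Theorem~\ref{thm_flats} from a statement in which the
halfspace need only contain $k+1$ points, and not the flat they span.

\begin{theorem}\label{thm_points}
There is an absolute constant $c'>0$ with the following property. Let
$0\le k\le d$. For every $n$-point set $S\subset\R^d$ there is a set
$Q\subset\conv S$ of at most $k+1$ points such that every closed
halfspace containing $Q$ contains at least
$c'\log(k+2)\cdot n/(d+1)$ points of $S$.
\end{theorem}

Passing to complements, we see that $2^{O(s)}$ points, a number
independent of $d$, pierce all open halfspaces that miss fewer than
$sn/(d+1)$ points of $S$. Theorem~\ref{thm_points} is therefore a
statement about small weak $\eps$-nets for halfspaces. For other
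extensions of the centerpoint theorem to several points,
see~\cite{MR,PS}.

The proof uses no algebraic topology. It starts from the \emph{radial
isotropic position} of a measure~\cite{barthe,forster,tyler}, whose
connection with approximate centerpoints is due to
Cherapanamjeri~\cite{cher}; see also~\cite{DP}. Our main new step is the
capturing lemma (Lemma~\ref{lemma_capture}), which describes the
halfspaces through the resulting center.

We fall short of the conjecture: our gain is logarithmic in $k$ rather
than linear. Moreover, our constants are very small, so we obtain nothing
new for lines or other small values of $k$.

\section{The isotropic position and clusters}

The simplex example suggests a plan. A halfspace that contains the
center of the simplex and few points of $S$ must contain, roughly
speaking, a whole cloud. Divide the clouds into a few groups, and for
each group take a centerpoint of the set that remains when this group is
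deleted. A halfspace containing all these points contains its cloud, and
also a further share of $S$ outside the group of that cloud. Repeating
this step increases the depth again and again.

A general set has no clouds. In this section we construct a substitute
for them.

Put $D=d+1$, and let $\Sigma$ be the unit sphere in $\R^D$. For
$u\in\Sigma$ let $P_u=\{p\in\Sigma:\ip up\ge0\}$. Call a probability
measure on $\R^d$ \emph{regular} if it has bounded support and a bounded
density. All sets and functions below are Borel. The first lemma is a
form of the known isotropic position theorem, and we include a proof for
completeness.

\begin{lemma}\label{lemma_iso}
For every regular measure $\mu$ there are a continuous injection
$\pi\colon\R^d\to\Sigma$ and a point $z\in\conv\supp\mu$ such that the
measure $\nu=D\cdot\pi_*\mu$ has the following properties.
\begin{enumerate}
\item For all $a,b\in\R^D$,
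\begin{equation}\label{eq_iso}
\int\ip ap\ip bp\,d\nu(p)=\ip ab.
\end{equation}
\item Every closed halfspace $\gamma\subset\R^d$ equals $\pi^{-1}(P_u)$
for some $u\in\Sigma$, and if $z\in\gamma$ then
$\int\ip up\,d\nu(p)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\hat x=(x,1)\in\R^D$, and consider
$\Psi(T)=\int\log|T\hat x|\,d\mu(x)$ on the real $D\times D$ matrices of
determinant $1$. Since $\mu$ is regular, the set
$\{x:|\ip v{\hat x}|\le\theta\}$ has measure $O_\mu(\theta)$, uniformly
in $v\in\Sigma$. Hence $\int\log|\ip v{\hat x}|\,d\mu$ is bounded below,
uniformly in $v$. A top singular vector $v$ of $T$ satisfies
$|T\hat x|\ge\|T\|\cdot|\ip v{\hat x}|$, so
$\Psi(T)\ge\log\|T\|-O_\mu(1)$. Therefore $\Psi$ attains its minimum at
some $T$.

Let $\pi(x)=T\hat x/|T\hat x|$. For a traceless matrix $Y$,
differentiating $\Psi(e^{\theta Y}T)$ at $\theta=0$ gives
$\int\ip{Y\pi(x)}{\pi(x)}\,d\mu=0$. Thus $\int\pi(x)\pi(x)^\top d\mu$ is
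a multiple of the identity. Its trace is $1$, and (\ref{eq_iso})
follows.

Let $z$ be the barycenter of $\mu$ with weights $1/|T\hat x|$, so that
$T\hat z$ is a positive multiple of $\int p\,d\nu(p)$. Since $T$ is
invertible, every closed halfspace has the form
$\{x:\ip u{T\hat x}\ge0\}$ with $u\in\Sigma$. This gives the second
property.
\end{proof}

The measure $\nu$ has total mass $D$ and no atoms. We call $z$ the
\emph{center} of $\mu$. By (\ref{eq_iso}) and the Cauchy--Schwarz
inequality, every set $B\subseteq\Sigma$ satisfies
\begin{equation}\label{eq_norm}
\Bigl|\int_Bp\,d\nu(p)\Bigr|\le\sqrt{\nu(B)}.
\end{equation}

\subsection{Clusters}

\begin{definition}
Let $0<\tau\le1/16$. A \emph{$\tau$-cluster} is a set $E\subseteq\Sigma$
with $\nu(E)=\tau$ for which there is a $w\in\Sigma$ such that
$|\ip pw|\ge\tau$ for all $p\in E$.
\end{definition}

Clusters can overlap in complicated ways. Nevertheless, $O_\tau(D)$
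directions suffice to detect all of them. The counting step in the next
proof is the usual argument for the Johnson bound in coding theory.

\begin{lemma}\label{lemma_axes}
For every $0<\tau\le1/16$ there is a set $A_\tau\subset\Sigma$ of at
most $\tau^{-7}D$ vectors such that:
\begin{enumerate}
\item $\sum_{a\in A_\tau}\ip ab^2\le\tau^{-7}$ for every $b\in\Sigma$;
\item for every $\tau$-cluster $E$ there is an $a\in A_\tau$ with
$\int_E\ip pa^2\,d\nu(p)\ge\tau^9$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first assign an \emph{axis} to each $\tau$-cluster $E$. Let $a=a_E$
be a point of $\Sigma$ that maximizes
\[
\Phi(b)=\int_E\max\{|\ip pb|-\tau/2,\,0\}\,d\nu(p).
\]
By the definition of a cluster, $\Phi(a)\ge\tau^2/2$. Put
\[
F_E=\{p\in E:|\ip pa|>\tau/2\},\qquad
g=\int_{F_E}\sgn(\ip pa)\,p\,d\nu(p).
\]
For every $b\in\Sigma$ we have $\ip gb\le\Phi(b)+\tau\nu(F_E)/2$, with
equality for $b=a$. Hence $a$ also maximizes $\ip gb$ on $\Sigma$. It
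follows that $g=|g|a$ and $|g|\ge\tau^2/2$. Since $\nu(F_E)\le\tau$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_axis}
\ip{a_E}b^2=\frac{\ip gb^2}{|g|^2}
\le\frac4{\tau^3}\int_{F_E}\ip pb^2\,d\nu(p)
\qquad\text{for all }b\in\Sigma.
\end{equation}

Now consider $\tau$-clusters $E_1,\dots,E_N$ whose axes $a_1,\dots,a_N$
satisfy $|\ip{a_i}{a_{i'}}|\le\tau^2/8$ for $i\ne i'$. Suppose a point
$p$ lies in $s$ of the sets $F_{E_i}$. Adding the corresponding axes
with suitable signs, we get a vector whose inner product with $p$ is at
least $s\tau/2$ and whose squared length is at most $s+s^2\tau^2/8$.
Therefore $s\le8/\tau^2$. By (\ref{eq_axis}) and (\ref{eq_iso}),
\[
\sum_{i=1}^N\ip{a_i}b^2\le\frac4{\tau^3}\cdot\frac8{\tau^2}\le\tau^{-7}
\qquad\text{for all }b\in\Sigma.
\]
Summing over the vectors $b$ of an orthonormal basis shows that
$N\le\tau^{-7}D$.

We can thus choose a maximal family of this kind. Let $A_\tau$ be its
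set of axes. By maximality, every $\tau$-cluster $E$ has
$|\ip{a_E}a|>\tau^2/8$ for some $a\in A_\tau$. Applying (\ref{eq_axis})
with $b=a$ gives $\int_E\ip pa^2\,d\nu\ge\tau^7/256\ge\tau^9$.
\end{proof}

\subsection{Two lists of functions}

Fix $\eps=2^{-37}$. For each integer $j\ge0$ we use the parameters
\begin{equation}\label{eq_param}
t=2^j,\qquad\tau=\eps t^{-2},\qquad\sigma=\eps t^{-17},\qquad
\kappa=\sigma^{-13},
\end{equation}
and we define two lists of functions from $\Sigma$ to $[0,1]$.

The list $\mathcal A_j$ consists of the functions
$p\mapsto\tau^7\ip pa^2$ for $a\in A_\tau$. By Lemma~\ref{lemma_axes},
their sum is at most $1$ everywhere. Each has integral $\tau^7$.

The list $\mathcal B_j$ consists of the indicator functions of the sets
\[
R_a=\{q\in\Sigma:K_a(q)\ge\sigma^{13}\},\qquad\text{where}\quad
K_a(q)=\int\ip pq^2\ip pa^2\,d\nu(p),
\]
for $a\in A_\sigma$. These sets may overlap. Two applications of
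(\ref{eq_iso}) give $\int K_a\,d\nu=1$, so $\nu(R_a)\le\kappa$.

In summary, \emph{each list has at most $\kappa D$ members, and each
member has integral at most $\kappa$.} The members play the role of the
clouds.

\section{Proof of Theorem~\ref{thm_points}}

We first show that every halfspace containing the center has a definite
amount of mass on few members of one list. No dependence on $d$ appears
in this statement.

\begin{lemma}[Capturing lemma]\label{lemma_capture}
Let $u\in\Sigma$ satisfy $\int\ip up\,d\nu(p)\ge0$. Then there are an
integer $j\ge0$ with $t=2^j\le4\nu(P_u)$, and a function $r$, such that
\[
\int_{P_u}r\,d\nu\ge\eps^{15}t/8,
\]
where $r$ is either a sum of at most $\kappa$ distinct members of
$\mathcal A_j$ or a single member of $\mathcal B_j$.
\end{lemma}

\begin{proof}
Let $\Lambda=\int|\ip up|\,d\nu(p)$. Since $|\ip up|\le1$, equation
(\ref{eq_iso}) gives $\Lambda\ge1$. By hypothesis, the positive part
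$u_+(p)=\max\{\ip up,0\}$ has integral at least $\Lambda/2$.

\emph{Choosing $j$.} Put $X_j=2^{31j}/4$ and
$\theta_j=\Lambda/(2^{j+3}X_{j+1})$. We claim that
$\nu\{u_+\ge\theta_j\}\ge X_j$ for some $j\ge0$. Otherwise, the
nonincreasing rearrangement of $u_+$ is at most $\theta_j$ on
$[X_j,X_{j+1}]$ for every $j$, and it is at most $1$ on $[0,1/4]$. Then
\[
\int u_+\,d\nu\le\frac14+\sum_{j\ge0}(X_{j+1}-X_j)\theta_j
<\frac\Lambda4+\sum_{j\ge0}\frac\Lambda{2^{j+3}}=\frac\Lambda2,
\]
a contradiction.

Fix such a $j$, use the notation (\ref{eq_param}), and write
$X=X_j=t^{31}/4$. Since $\nu$ has no atoms, there is a set
$P'\subseteq P_u$ with
\begin{equation}\label{eq_height}
\nu(P')=X,\qquad\ip up\ge\theta_j=\frac{8\eps\Lambda}{tX}
\quad\text{for all }p\in P'.
\end{equation}
In particular, $t\le4X\le4\nu(P_u)$.

Remove disjoint $\tau$-clusters from $P'$ for as long as possible. Let
$N\le X/\tau\le\kappa$ be the number removed, and let $P''$ be the
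remaining set.

\emph{Case 1: $N\tau\ge X/2$.} By Lemma~\ref{lemma_axes}, for each
removed cluster some member of $\mathcal A_j$ has integral at least
$\tau^{16}$ over that cluster. Choose one such member per cluster, and
let $r$ be the sum of the distinct members chosen. The clusters are
disjoint, so
\[
\int_{P_u}r\,d\nu\ge N\tau^{16}\ge X\tau^{15}/2=\eps^{15}t/8.
\]

\emph{Case 2: $N\tau<X/2$.} Now $\nu(P'')\ge X/2$, and $P''$ contains no
$\tau$-cluster. Let $v=\int_{P''}q\,d\nu(q)$. By (\ref{eq_norm}) we have
$|v|\le\sqrt X\le t^{16}$. By (\ref{eq_iso}) and (\ref{eq_height}),
\[
\int\ip up\ip vp\,d\nu(p)=\ip uv\ge4\eps\Lambda/t.
\]
Let $G=\{p\in\Sigma:|\ip vp|\ge2\eps/t\}$. The points outside $G$
contribute at most $2\eps\Lambda/t$ to this integral, and the integrand
never exceeds $t^{16}$. Hence $\nu(G)\ge2\eps t^{-17}\ge\sigma$.
Furthermore, $|\ip p{v/|v|}|\ge\sigma$ on $G$. Therefore $G$ contains a
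$\sigma$-cluster $E$.

Consider a point $p\in E$. We have
$\int_{P''}|\ip pq|\,d\nu(q)\ge|\ip pv|\ge2\eps/t$. The points
$q\in P''$ with $|\ip pq|\ge\tau$ have total mass less than
$\tau\le\eps/t$, because $P''$ contains no $\tau$-cluster. Consequently,
\begin{equation}\label{eq_trunc}
\int_{P''}\min\{|\ip pq|,\tau\}\,d\nu(q)\ge\eps/t
\qquad\text{for all }p\in E.
\end{equation}

By Lemma~\ref{lemma_axes} there is an $a\in A_\sigma$ with
$\int_E\ip pa^2\,d\nu\ge\sigma^9$. Let $\lambda$ be the probability
measure on $E$ whose density with respect to $\nu$ is proportional to
$\ip pa^2$. This density is at most $\sigma^{-9}\ip pa^2$. Define
\[
\psi(q)=\int\min\{|\ip pq|,\tau\}\,d\lambda(p).
\]
Then $0\le\psi\le\tau$, and $\int_{P''}\psi\,d\nu\ge\eps/t$ by
(\ref{eq_trunc}). The points at which $\psi<\sigma^2$ contribute at most
$X\sigma^2\le\eps/(2t)$ to this integral. Hence
\[
\nu\{q\in P'':\psi(q)\ge\sigma^2\}\ge\frac\eps{2t\tau}=\frac t2.
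\]
On the other hand, Jensen's inequality gives
$\psi(q)^2\le\sigma^{-9}K_a(q)$, so every $q$ with $\psi(q)\ge\sigma^2$
lies in $R_a$. Thus $\nu(P_u\cap R_a)\ge t/2$, and we take $r$ to be the
indicator function of $R_a$.
\end{proof}

We would now like to delete the captured mass and recurse on the rest.
However, the number of possible functions $r$ depends on $d$. The next
lemma gets around this by cutting the rest into pieces from a family
that does not depend on $r$. Most of the mass will lie in pieces of
small rank, and there are few of those.

\begin{lemma}\label{lemma_tree}
Let $\kappa\ge1$, and let $r_1,\dots,r_N\colon\Sigma\to[0,1]$ be
functions with $1\le N\le\kappa D$ and $\int r_i\,d\nu\le\kappa$ for all
$i$. Then there is a finite family of functions
$\varphi\colon\Sigma\to[0,1]$, called \emph{pieces}, each with an
integer \emph{rank} $\rho(\varphi)\ge0$, such that:
\begin{enumerate}
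\item There are at most $3\cdot2^s$ pieces of rank $s$.
\item Let $J\subseteq\{1,\dots,N\}$ be nonempty, and suppose that either
$|J|=1$ or $r_1+\dots+r_N\le1$ everywhere. Then there is a subfamily
$\mathcal F$ of pieces with
\[
\sum_{i\in J}r_i+\sum_{\varphi\in\mathcal F}\varphi=1,\qquad
\frac1D\sum_{\varphi\in\mathcal F}\rho(\varphi)\int\varphi\,d\nu
\le\log(\kappa^2|J|)+3.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a complete binary tree of height $H\ge1$ with $N\le2^H\le2N$. Put
the functions $r_i$ on $N$ of its leaves, and the zero function on the
others. Let $W_x=1$ if $x$ is the root. For any other node $x$, let
$W_x$ be the minimum of $1$ and the sum of the functions on the leaves
of its subtree.

For each internal node $x$ and each nonempty set $Y$ of its children,
declare $W_x-\sum_{y\in Y}W_y$ to be a piece if it is nonnegative. Its
rank is the distance from $x$ to the root. The first property is clear.

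Given $J$, mark the corresponding leaves and all their ancestors. For
each marked internal node $x$, take $Y$ to be its set of marked
children. The resulting function is nonnegative. Indeed, if $|Y|=1$ this
holds by monotonicity of $W$. If $|Y|=2$ then $|J|>1$, so
$r_1+\dots+r_N\le1$, and the function is $0$ or, at the root,
$1-(r_1+\dots+r_N)$. Let $\mathcal F$ consist of these pieces. Their sum
telescopes to $1-\sum_{i\in J}r_i$.

Let $\omega_s$ be the sum of $D^{-1}\int W_x\,d\nu$ over the marked
nodes at distance $s$ from the root. The pieces of rank $s$ in
$\mathcal F$ have total integral $D(\omega_s-\omega_{s+1})$, so
$\omega_s\le\omega_0=1$. For $s\ge1$ we also have
$\omega_s\le|J|\,2^{H-s}\kappa/D\le2\kappa^2|J|\,2^{-s}$. Summation by
parts gives
\[
\sum_{s=0}^{H-1}s(\omega_s-\omega_{s+1})
\le\sum_{s\ge1}\min\{1,\,2\kappa^2|J|\,2^{-s}\}
\le\log(\kappa^2|J|)+3.\qedhere
\]
\end{proof}

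\begin{proposition}\label{prop_main}
Let $c_0=\eps^{16}$, and let $h\ge0$ be an integer with $16^h\le D$. For
every regular measure $\mu$ on $\R^d$ there is a nonempty set
$Q\subset\conv\supp\mu$ of at most $16^h$ points such that every closed
halfspace $\gamma\supseteq Q$ satisfies $\mu(\gamma)\ge c_0h/D$.
\end{proposition}

\begin{proof}
We use induction on $h$, for all regular measures at once. For $h=0$ any
point of the support will do, so let $h\ge1$.

\emph{Construction of $Q$.} Let $\pi$, $\nu$, and $z$ be given by
Lemma~\ref{lemma_iso}. For every $j\ge0$, apply Lemma~\ref{lemma_tree}
to each of the lists $\mathcal A_j$ and $\mathcal B_j$ that is nonempty,
with $\kappa$ as in (\ref{eq_param}). Give each resulting piece
$\varphi$ the \emph{level}
\[
\ell(\varphi)=\rho(\varphi)+j+1\ge1.
\]
The number of pieces of level $\ell$ is at most
$2\sum_{s<\ell}3\cdot2^s<6\cdot2^\ell$.

Write $|\varphi|=D^{-1}\int\varphi\,d\nu$, and disregard the pieces with
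$|\varphi|=0$. For the others, let $\mu_\varphi$ be the measure with
density $(\varphi\circ\pi)/|\varphi|$ with respect to $\mu$. It is a
regular measure, supported within $\supp\mu$. If $\ell(\varphi)\le h$,
let $Q_\varphi$ be the set given by the induction hypothesis for
$\mu_\varphi$ and the integer $h-\ell(\varphi)$.

Let $Q$ consist of $z$ and all the sets $Q_\varphi$. Then
\[
|Q|\le1+\sum_{\ell=1}^h6\cdot2^\ell\cdot16^{h-\ell}
\le1+\tfrac67\cdot16^h\le16^h.
\]

\emph{Halfspaces containing $Q$.} Let $\gamma\supseteq Q$ be a closed
halfspace. Every piece satisfies
\begin{equation}\label{eq_ind}
D\,\mu_\varphi(\gamma)\ge c_0\bigl(h-\ell(\varphi)\bigr).
\end{equation}
This holds by induction if $\ell(\varphi)\le h$, and trivially
otherwise.

Suppose for a contradiction that $D\mu(\gamma)<c_0h$. Write
$\gamma=\pi^{-1}(P_u)$. Since $z\in\gamma$, the capturing lemma applies
to $u$. Let $j$ and $r$ be as in that lemma, and use the notation
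(\ref{eq_param}).

We have $1\le t\le4\nu(P_u)<4c_0h$. Therefore $t\le h$ and
$h\ge1/\eps$, which implies $\kappa=(t^{17}/\eps)^{13}\le h^{234}$. As
$h\ge2^{37}$, we get $h\kappa^2\le h^{469}\le16^h\le D$. Hence
$\int r\,d\nu\le\kappa^2\le D/h$.

By Lemma~\ref{lemma_tree} we can write
$1=r+\sum_{\varphi\in\mathcal F}\varphi$. By the previous estimate,
$\sum_{\varphi\in\mathcal F}|\varphi|\ge1-1/h$. Also,
$\log\kappa=13(17j+37)\le481(j+1)$, so
\[
\sum_{\varphi\in\mathcal F}|\varphi|\,\ell(\varphi)
\le(j+1)+3\log\kappa+3\le1447(j+1)\le1447\,t.
\]
Integrating the decomposition of $1$ over $P_u$ and using
(\ref{eq_ind}), we obtain
\begin{align*}
D\mu(\gamma)
&=\int_{P_u}r\,d\nu
 +\sum_{\varphi\in\mathcal F}|\varphi|\cdot D\mu_\varphi(\gamma)\\
&\ge\eps^{15}t/8+c_0\,(h-1-1447\,t)\;\ge\;c_0h,
\end{align*}
where the last step uses $1448\,\eps\le1/8$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_points}]
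We take $c'=c_0/8$. If $k+1<16$, a centerpoint of $S$ suffices.
Otherwise, let $h\ge1$ be the largest integer with $16^h\le k+1$. Then
$16^h\le D$, and $\log(k+2)\le4(h+1)\le8h$.

For $\eta>0$, let $\mu_\eta$ be the average of the uniform probability
measures on the balls of radius $\eta$ around the points of $S$.
Proposition~\ref{prop_main} gives a set $Q_\eta$ for $\mu_\eta$, which
we list as a $16^h$-tuple, with repetitions if necessary. Its points lie
within distance $\eta$ of $\conv S$. Along some sequence $\eta\to0$,
these tuples converge to a tuple $Q$ of points of $\conv S$.

Let $\gamma\supseteq Q$ be a closed halfspace. Choose a translate
$\gamma'$ of $\gamma$ that contains $\gamma$ in its interior and is
disjoint from $S\setminus\gamma$. For all small $\eta$ in the sequence,
$\gamma'$ contains $Q_\eta$ and misses the balls around the points of
$S\setminus\gamma$. Therefore
\[
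\frac{|S\cap\gamma|}n\ge\mu_\eta(\gamma')\ge\frac{c_0h}D
\ge\frac{c'\log(k+2)}{d+1}.\qedhere
\]
\end{proof}

\section{Consequences for $k$-flats}

\begin{proof}[Proof of Theorem~\ref{thm_flats}]
Let $d'=d-k+m$, and choose a linear surjection $\R^d\to\R^{d'}$ that is
injective on $S$. Apply Theorem~\ref{thm_points} to the image of $S$,
with $m$ in place of $k$. The resulting set $Q$ lies in an $m$-flat,
whose preimage $f$ is a $k$-flat in $\R^d$.

A closed halfspace containing $f$ is invariant under translations
parallel to $f$, so it is the preimage of a closed halfspace containing
$Q$. Hence $f$ has depth at least $c'\log(m+2)\,n/(d'+1)$. Since
$d'+1\le2(d-k+1)$, the theorem holds with $c=c'/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_order}]
The lower bound is Theorem~\ref{thm_flats}. For the upper bound, let
$v_0,\dots,v_d$ be affinely independent points in the interior of a
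closed ball $B$, and let $f$ be a $k$-flat that meets $B$. Project along
$f$ onto $\R^{d-k}$, sending $f$ to the origin. The images of some $d-k$
of the points $v_i$ form a linear basis. Hence there is an affine
function that vanishes on $f$ and equals $-1$ at these $d-k$ points.

The same points work for all flats near $f$, and the $k$-flats meeting
$B$ form a compact set. So these functions can be chosen with uniformly
bounded gradients. Now replace each $v_i$ by a sufficiently small cloud
of $n/(d+1)$ points. Every $k$-flat that meets $B$ lies in a closed
halfspace missing $d-k$ of the clouds, and every other $k$-flat has
depth $0$. Therefore $\delta_{d,k}\le(k+1)/(d+1)$, and
\[
(d-k+1)\,\delta_{d,k}\le\min\{k+1,\,d-k+1\}=m+1.\qedhere
\]
\end{proof}

Theorem~\ref{thm_points} also applies to several sets at once. Given $q$
finite sets $S_1,\dots,S_q\subset\R^d$ with $q(k+1)\le d$, the union of
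their sets $Q$ lies in a flat of dimension $q(k+1)-1$. This flat has
depth at least $c'\log(k+2)\,|S_i|/(d+1)$ in every $S_i$. For fixed $q$
and large $k$, this improves the depth in the center transversal theorem
of~\cite{BKM} by a factor of order $\log k$ as $d\to\infty$.

Two questions are left open here. The first is how fast
$\liminf_{d\to\infty}d\,\delta_{d,k}$ grows with $k$; we have placed it
between $c\log k$ and $k+1$. Our argument multiplies the number of
points by a constant for each unit of depth gained, and it never uses
the points of the flat outside $\conv Q$. A polynomial lower bound would
presumably have to use them. The second question is whether lines
already beat the Rado bound by a constant factor.

\end{document}
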